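# Phase separation in fine media: arbitrary wells and random checkerboards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector-valued Cahn–Hilliard energies whose coefficients oscillate on a scale $\delta$ much smaller than the interface width $\varepsilon$. For periodic media we find the $\Gamma$-limit in the whole range $\delta\ll\varepsilon$, with no assumption on the wells of the oscillating potential. The limit is the homogenized surface energy plus a bulk term that selects phases. For differentiable potentials we compute this term, which appears at $\delta\sim\varepsilon^{3/2}$. For random checkerboards with fixed wells in dimension at least two, we prove homogenization for every $\delta\ll\varepsilon$, as predicted by Morfe and Wagner. We also treat checkerboards with random wells.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz open set and $Q=(0,1)^N$. Let $\varepsilon_n\to0$ and $r_n:=\delta_n/\varepsilon_n\to0$. Define

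$$F_n(u)=\int_\Omega \Big[\frac1{\varepsilon_n}W\Big(\frac x{\delta_n},u\Big)+\varepsilon_n|\nabla u|^2_{A(x/\delta_n)}\Big]dx,\qquad u\in H^1(\Omega;\mathbb R^M),$$

and $F_n=+\infty$ on the rest of $L^1$. Here $|\nabla u|_A^2=\sum_k A\nabla u^k\cdot\nabla u^k$. All $\Gamma$-limits are taken in $L^1$.

### 1.1 Known results

**Periodic media, fixed wells.** Cristoferi, Fonseca and Ganedi [6] take $A=I$ and a Carathéodory potential $W\ge0$ that vanishes exactly at two points independent of the position. They prove that $F_n$ converges to a multiple of the perimeter for all $\delta\ll\varepsilon$. Earlier work [1, 14] needed $\delta\ll\varepsilon^{3/2}$. Cristoferi and Pignatelli [8] allow several microscales. Morfe and Wagner [16] allow an oscillating $A$, for scalar $u$ and product potentials $\Theta(y)W_0(z)$.

**Moving wells.** This case was left open in [6]. Wojtowytsch [20] treats scalar Lipschitz potentials with $A=I$ when $\delta\ll\varepsilon^{3/2}$. For $\varepsilon^{3/2}\ll\delta\ll\varepsilon$ he shows that $\inf F_n$ can tend to $-\infty$, and he considers a modified energy instead. A particular one-dimensional model is analysed in [5]. The papers [7, 12] concern $\delta\gg\varepsilon$.

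**Random checkerboards.** For their scalar model with fixed wells, Morfe and Wagner [16] prove homogenization if $r_n|\log\varepsilon_n|^{1/N}\to0$. In [17] they show that this condition is sharp for $N=1$. They state there (§1.1) that they expect the logarithm to be removable for $N\ge2$, and leave this open.

### 1.2 New results

We consider two kinds of media. Either $(W,A)$ is $\mathbb Z^N$-periodic, or it is a *checkerboard*: its restrictions to the cubes $k+Q$, $k\in\mathbb Z^N$, translated back to $Q$, are i.i.d. Let $\bar A$ be the homogenized matrix of $A$, and let $\bar W(z)=\mathbb E\int_QW(y,z)\,dy$, with no expectation in the periodic case. We assume the following, with deterministic constants.

- **(H1)** $A$ is measurable and symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$. The function $W$ is real-valued, Carathéodory, and bounded for $z$ in bounded sets. Moreover $W(y,z)\ge|z|/R$ for $|z|\ge R$.
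- **(H2)** $\bar W\ge0$, and its zero set is a finite set $Z=\{a_1,\dots,a_m\}$ with $m\ge2$.
- **(H3)** Either (a) $W(y,z)\ge W(y,Rz/|z|)$ for $|z|\ge R$, or (b) $W\ge0$.

The normalization $\min\bar W=0$ only amounts to adding a constant to $W$. Case (b) is the case of fixed wells and contains the potentials of [6]. In case (a), the number, position and depth of the wells of $W(y,\cdot)$ are arbitrary. Nothing is assumed about the behaviour of $\bar W$ near $Z$.

Let $d(z,z')$ be the infimum of $\int2\sqrt{\bar W(\gamma)}\,|\gamma'|$ over Lipschitz curves from $z$ to $z'$. For $u\in BV(\Omega;Z)$, with jump set $J_u$, traces $u^\pm$ and normal $\nu$, put

$$S(u)=\int_{J_u}d(u^+,u^-)\,|\nu|_{\bar A}\,d\mathcal H^{N-1}.$$

Set $S=+\infty$ on the rest of $L^1$.

**Theorem 1 (periodic media, arbitrary wells).** *Let $(W,A)$ be periodic. There are functions $e_1(r),\dots,e_m(r)$, depending only on $(W,A)$ and tending to $0$ as $r\to0$, with the following property. Put*

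$$e_{n,i}=e_i(r_n),\qquad e_n=\min_ie_{n,i},\qquad \lambda_{n,i}=\frac{e_{n,i}-e_n}{\varepsilon_n},\qquad \hat F_n=F_n-\frac{e_n|\Omega|}{\varepsilon_n}.$$

*(i) If $\sup_n\hat F_n(u_n)<\infty$, then a subsequence of $u_n$ converges in $L^1$ to some $u\in BV(\Omega;Z)$.*

*(ii) If $\lambda_{n,i}\to\lambda_i\in[0,\infty]$ for each $i$, as always holds along a subsequence, then $\hat F_n$ $\Gamma$-converges to*

$$S(u)+\sum_i\lambda_i\,|\{u=a_i\}|\qquad(\infty\cdot0=0).$$

*Under (H3b), $e_i\equiv0$. Under (H3a), $e_i$ is given by the cell formula (5.2).*

In particular $\inf F_n=e_n|\Omega|/\varepsilon_n+o(1)$, so the renormalization just subtracts the ground state energy.

**Theorem 2 (the bulk term).** *In Theorem 1, suppose that $W(y,\cdot)$ is $C^1$ in a fixed neighbourhood of $a_i$, and that $\partial_zW(\cdot,z)\to g_i:=\partial_zW(\cdot,a_i)$ in $L^\infty$ as $z\to a_i$. Then*

$$e_i(r)=-\kappa_ir^2+o(r^2),\qquad -\kappa_i:=\min_{\psi\in H^1_{\rm per}(Q;\mathbb R^M)}\int_Q\big(g_i\cdot\psi+|\nabla\psi|_A^2\big).$$

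*Suppose that this hypothesis holds for every $i$ and that $\delta_n^2/\varepsilon_n^3\to\alpha$. If $\alpha<\infty$, then $F_n$ itself $\Gamma$-converges to $S(u)-\alpha\sum_i\kappa_i|\{u=a_i\}|$. If $\alpha=\infty$, then $\lambda_i=\infty$ whenever $\kappa_i<\max_j\kappa_j$.*

**Examples.** Take $M=1$, $A=I$ and

$$W(y,z)=\min\big\{(z-1-\tfrac14\cos2\pi y_1)^2,\ (z+1-\tfrac14\cos4\pi y_1)^2\big\}-\tfrac1{32}.$$

The two wells have equal depth at every $y$, and $Z=\{\pm1\}$. But $\kappa_+=1/(128\pi^2)$ and $\kappa_-=1/(512\pi^2)$. So the phase $-1$ is penalized when $\delta\sim\varepsilon^{3/2}$, and it disappears when $\varepsilon^{3/2}\ll\delta\ll\varepsilon$.

If instead $W$ is even in $z$ and $Z=\{\pm a\}$, then $e_1=e_2$, and $\hat F_n\to S$ for all $\delta\ll\varepsilon$. This covers the divergent example of [20].

In the next two theorems we assume $\sum_n\varepsilon_n^p<\infty$ for some $p$. Every sequence has such a subsequence, so without this assumption the $\Gamma$-convergence holds in probability.

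**Theorem 3 (checkerboards, no logarithm).** *Let $N\ge2$, and let $(W,A)$ be a checkerboard with $W(y,z)\ge\Lambda^{-1}\bar W(z)$. Assume only that $r_n\to0$. Then almost surely (i) holds for $F_n$, and $F_n$ $\Gamma$-converges to $S$.*

The checkerboards of [16, 17] satisfy these hypotheses. Thus Theorem 3 answers the question in [17], and does so also for systems. By [17], it is false for $N=1$.

**Theorem 4 (checkerboards, arbitrary wells).** *Let $N\ge2$, and let $(W,A)$ be a checkerboard with $A$ deterministic. Suppose that $r_n|\log\varepsilon_n|^{\gamma}\to0$, where $\gamma=3/4$ if $N=2$ and $\gamma=1/N$ if $N\ge3$. Then there are deterministic numbers $e_{n,i}\to0$ for which (i) and (ii) hold almost surely.*

We do not claim that the logarithms in Theorem 4 are sharp, and we do not treat mass constraints.

**Method.** With moving wells, replacing $W$ by $\bar W$ causes a bulk error that may diverge. We therefore make this replacement only near the interface. Elsewhere we compare $u$ with exact constrained minimizers, the pure phases. Separating the two regions at a threshold $\eta$ costs $O(\eta)$ per block. By the isoperimetric inequality, an interface block carries energy at least of order $\eta^\beta$ with $\beta<1$, so the cost is absorbed.

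Coarse graining and restricted ensembles are ideas from statistical mechanics [18]. The cut-off in Lemma 2.4 is De Giorgi's averaging argument. Condition (C3) uses the dual cell quantities of [2]. The concentration argument in §6.2 is inspired by [11, 13].

## 2. Cells and blocks

Until §4.3, all functions $u$ take values in $B=\{|z|\le R\}$, and $d$ is computed with curves in $B$. Note that $Z$ lies in the interior of $B$. Write $W_n=W(\cdot/\delta_n,\cdot)$ and $A_n=A(\cdot/\delta_n)$, and enlarge $\Lambda$ so that $|W_n|\le\Lambda$ on $B$. We usually omit the index $n$. Averages are denoted by $\langle\cdot\rangle_D$. Put

$$h(u)=\varepsilon^{-1}W_n(x,u)+\varepsilon|\nabla u|^2_{A_n},\qquad h_*(u)=\varepsilon^{-1}\bar W(u)+\varepsilon|\nabla u|^2,\qquad \phi_j=d(\cdot,a_j).$$

The density $h$ may be negative. We use the standard inequalities $|\nabla\phi_j(u)|\le h_*(u)$ and $|\nabla\Psi(u)|_{A_n}\le \operatorname{Lip}(\Psi)|\nabla u|_{A_n}$. Since $(\phi_j)_j$ is continuous, and injective on $Z$, we also have:

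**(K)** If $\operatorname{dist}(u_n,Z)\to0$ in measure and each $\phi_j(u_n)$ converges in $L^1$ to a $BV$ function, then $u_n$ converges in $L^1$ to a $Z$-valued $BV$ function.

A *cell* is a cube of the grid $s\mathbb Z^N$, where $s=s_n\ll\varepsilon$. Let $\omega_n(x,\cdot)$ be the modulus of continuity of $W_n(x,\cdot)$ on $B$. Fix a modulus of continuity $\omega$ for $\bar W$ on $B$, and a sequence $\vartheta=\vartheta_n\to0$. A cell $D$ is *regular* (with tolerance $\vartheta$) if:

- **(C1)** $|\langle W_n(\cdot,z)\rangle_D-\bar W(z)|\le\vartheta$ for all $z\in B$.
- **(C2)** $\langle\omega_n(\cdot,\rho)\rangle_D\le\omega(\rho)+\vartheta$ for all $\rho>0$.
- **(C3)** For all $f\in H^1(D)$ and $\xi\in\mathbb R^N$,
$$|\langle\nabla f\rangle_D|^2_{\bar A}\le(1+\vartheta)\langle|\nabla f|^2_{A_n}\rangle_D,\qquad \min_{\varphi\in H^1_0(D)}\langle|\xi+\nabla\varphi|^2_{A_n}\rangle_D\le(1+\vartheta)|\xi|^2_{\bar A}.$$

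Put $t=(s/\varepsilon)^{1/2}$ and $\theta=\vartheta+t+\omega(t)$. A *block* is a cube of the grid $\ell\mathbb Z^N$, where $\ell$ is an integer multiple of $s$ and

$$\ell\to0,\qquad L:=\ell/\varepsilon\to\infty,\qquad L\theta\to0.\tag{2.1}$$

For a block $q$ we then have $\theta|q|/\varepsilon=L\theta\,\ell^{N-1}=o(1)\ell^{N-1}$. A *weight* is a $[0,1]$-valued function with Lipschitz constant at most $1/\ell$.

All statements below are for large $n$. Constants $C$ do not depend on $n$. In §§2–3 the constants and the terms $o(1)$ are uniform in the medium, the cubes, the weights and the functions. These two sections use neither $\Omega$ nor the condition $\ell\to0$.

**Lemma 2.1.** *Let $D$ be a regular cell, $u\in H^1(D;B)$ and $G=\varepsilon^2\langle|\nabla u|^2\rangle_D$. Then*

$$|\langle W_n(\cdot,u)-\bar W(u)\rangle_D|\le C\theta(1+G),\tag{2.2}$$

$$\max_j|\langle\nabla\phi_j(u)\rangle_D|_{\bar A}\le\langle h(u)\rangle_D+C\theta\varepsilon^{-1}(1+G).\tag{2.3}$$

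*Proof.* Let $z=\langle u\rangle_D$ and $X=\{|u-z|>t\}$. By the Poincaré and Chebyshev inequalities, $|X|/|D|\le Ct^2G$. Splitting $D$ into $X$ and its complement, and using (C1) and (C2), gives

$$|\langle W_n(\cdot,u)\rangle_D-\bar W(z)|+|\langle\bar W(u)\rangle_D-\bar W(z)|\le C\theta(1+G).\tag{2.4}$$

This proves (2.2).

Let $v$ be the projection of $u$ onto the closed ball of centre $z$ and radius $t$. Then $v$ takes values in the intersection of this ball with $B$. On this set, $\phi_j$ has Lipschitz constant at most $2(\bar W(z)+\omega(t))^{1/2}$. By (C3) and Young's inequality,

$$|\langle\nabla\phi_j(v)\rangle_D|_{\bar A}\le(1+\vartheta)\Big[\varepsilon^{-1}(\bar W(z)+\omega(t))+\varepsilon\langle|\nabla u|_{A_n}^2\rangle_D\Big].$$

The gradients of $\phi_j(u)$ and $\phi_j(v)$ agree a.e. outside $X$. So their averages differ by at most $C(|X|/|D|)^{1/2}G^{1/2}/\varepsilon\le CtG/\varepsilon$. Now (2.4) gives (2.3). ∎

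**Lemma 2.2.** *Let $c_1=1/(2\Lambda)$. For every regular cell $D$ and weight $\psi$,*

$$c_1\int_D\psi h_*(u)-C\theta\frac{|D|}\varepsilon\le\int_D\psi h(u)\le C\int_D\psi h_*(u)+C\theta\frac{|D|}\varepsilon .$$

*Proof.* In the two potential terms, replace $\psi$ by its infimum on $D$. This costs at most $C(s/\ell)|D|/\varepsilon\le C\theta|D|/\varepsilon$. Then apply (2.2), and absorb its gradient term by ellipticity. ∎

For a cube $q$, set

$$\mu_i(u,q)=\langle|u-a_i|\rangle_q,\qquad P(u,q)=\ell^{1-N}\int_qh_*(u),\qquad \beta=\frac N{N+1}.$$

**Lemma 2.3.** *There is $c_2>0$ such that, for all cubes $q$ of side $\ell$ or $3\ell$,*

$$P(u,q)\ge c_2\min_i\mu_i(u,q)^\beta-o(1).$$

*Proof.* It suffices to consider sequences along which $P$ and $\min_i\mu_i$ converge to finite limits. Rescale by $\ell$ to obtain functions $v_n$ on a fixed cube, with $P=\int L\bar W(v_n)+L^{-1}|\nabla v_n|^2$. Then $\int\bar W(v_n)\to0$ and $\int|\nabla\phi_j(v_n)|\le P$.

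By $BV$ compactness and (K), a subsequence converges in $L^1$ to a $Z$-valued function $v$ with total variation at most $C\lim P$. Let $\{v=a_i\}$ be its largest phase. The relative isoperimetric inequality, applied to the other phases, gives $\langle|v-a_i|\rangle^\beta\le C\lim P$, because $\beta\ge(N-1)/N$. ∎

**Lemma 2.4 (cut-off).** *Fix $i$ and write $\tilde h(u)=h(u)-h(a_i)$. Let $\chi$ be a weight. Let $\mathcal Q$ be the set of blocks in which $\chi$ takes some value in $(0,1)$, and assume that their cells are regular. Given $u$, there is a Lipschitz function $\zeta$ with values in $[0,1]$, equal to $\chi$ wherever $\chi\in\{0,1\}$, such that $u^\chi:=a_i+\zeta(u-a_i)$ satisfies*

$$\int\tilde h(u^\chi)\le\int\chi\,\tilde h(u)+\ell^{N-1}\sum_{q\in\mathcal Q}\Big[C\mu_i(u,q)+o(1)\big(1+P(u,q)\big)\Big].$$

*Proof.* Let $K=\lceil L\rceil$ and $\zeta_k=\min\{1,(K\chi-k)_+\}$ for $0\le k<K$. Then $K^{-1}\sum_k\zeta_k=\chi$ and $|\nabla\zeta_k|\le2/\varepsilon$. The sets $T_k=\{0<\zeta_k<1\}$ are disjoint. For $u_k=a_i+\zeta_k(u-a_i)$ we have, almost everywhere,

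$$\tilde h(u_k)\le\zeta_k\tilde h(u)+\frac C\varepsilon 1_{T_k}\Big[\omega_n(x,|u-a_i|)+|u-a_i|^2+\varepsilon^2|\nabla u|^2\Big].$$

For every $\rho>0$ and $z\in B$,

$$\omega_n(x,|z-a_i|)\le\omega_n(x,\rho)+C|z-a_i|+C_\rho\bar W(z),$$

with $C$ independent of $\rho$. Indeed, the first term suffices if $|z-a_i|\le\rho$. The second suffices if $|z-a_i|$ exceeds half the least distance between points of $Z$. In the remaining region $\bar W$ has a positive minimum.

Integrate, average over $k$, and use (C2) and $K\varepsilon\ge\ell$. The averaged error on a block $q\in\mathcal Q$ is at most

$$\ell^{N-1}\big[C\mu_i(u,q)+C(\omega(\rho)+\vartheta)+C_\rho L^{-1}P(u,q)\big].$$

Let $\rho=\rho_n\to0$ so slowly that $C_\rho/L\to0$, and choose the best $k$. ∎

## 3. Pure phases

Let $\mathbb T$ be a torus obtained from a cube made of blocks, with at least five blocks per side. Assume that all its cells are regular. The estimates of this section do not depend on the size of $\mathbb T$. For a small constant $\eta_0>0$, define

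$$\mathcal K_i=\{w\in H^1(\mathbb T;B):\mu_i(w,q)\le\eta_0\text{ for all blocks }q\},\qquad \mathcal M_i=\min_{w\in\mathcal K_i}\int_{\mathbb T}h(w).$$

Minimizers exist by the direct method. We call them *pure phases*. The cut-off of Lemma 2.4 preserves $\mathcal K_i$.

**Lemma 3.1.** *If $\eta_0$ is small enough, independently of $n$, then every pure phase $w\in\mathcal K_i$ satisfies*

$$\max_q\mu_i(w,q)+\max_qP(w,q)=o(1).$$

*Proof.* Call the two maxima $\mu$ and $P$. Let $q$ attain $P$, and take $\chi=\min\{1,\operatorname{dist}(\cdot,q)/\ell\}$. Comparing $w$ with $w^\chi$ gives

$$\int(1-\chi)\big(h(w)-h(a_i)\big)\le\ell^{N-1}\big[C\mu+o(1)(1+P)\big].$$

By Lemma 2.2, the left side is at least $\ell^{N-1}(c_1P-o(1))$. Hence $P\le C\mu+o(1)$.

Take $\eta_0\le\frac12\min_{j\ne k}|a_j-a_k|$, so that $\mu_i=\min_j\mu_j$ in every block. Lemma 2.3, applied in a block attaining $\mu$, gives $c_2\mu^\beta\le C\mu+o(1)$. The constants do not depend on $\eta_0$. If $C\eta_0^{1-\beta}\le c_2/2$, it follows that $\mu=o(1)$, and then $P=o(1)$. ∎

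Fix such an $\eta_0$. By Lemmas 2.2 and 3.1, every block $q$ and weight $\psi$ satisfy

$$\Big|\int_q\psi h(w)\Big|+\Big|\int_q\psi h(a_i)\Big|\le o(1)\ell^{N-1}.\tag{3.1}$$

**Lemma 3.2.** *Let $w\in\mathcal K_i$ be a pure phase and $U$ a union of blocks. There is $w^U\in\mathcal K_i$, equal to $a_i$ outside $U$, such that $|w^U-a_i|\le|w-a_i|$ and*

$$\int_Uh(w^U)\le\int_Uh(w)+o(1)\operatorname{Per}(U).$$

*Proof.* Apply Lemma 2.4 with $\chi=\min\{1,\operatorname{dist}(\cdot,\mathbb T\setminus U)/\ell\}$. This weight differs from $1_U$ in at most $C\ell^{1-N}\operatorname{Per}(U)$ blocks. In those blocks use Lemma 3.1 and (3.1). ∎

## 4. A deterministic convergence theorem

**Proposition 4.1.** *Suppose that the cube defining $\mathbb T=\mathbb T_n$ contains a fixed neighbourhood of $\overline\Omega$, and that all its cells are regular. Suppose that there are pure phases $w_i$ and numbers $e_{n,i}$ such that*

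$$\Big|\int_Uh(w_i)-\frac{e_{n,i}}\varepsilon|U|\Big|\le o(1)\operatorname{Per}(U)\tag{F}$$

*uniformly over unions of blocks $U\subset\Omega$. Then $\hat F_n\ge-o(1)$ on $B$-valued functions, and (i) and (ii) hold for $\hat F_n$ restricted to such functions.*

Applying (F) and (3.1) to a single block gives $Le_{n,i}\to0$.

### 4.1 Compactness and lower bound

Choose $\eta=\eta_n\to0$ larger than $\ell$, $L\theta$, $L|e_{n,i}|$, and all the terms $o(1)$ in §§2–3 and (F). Let $u_n\in H^1(\Omega;B)$.

**Step 1: coarse graining.** A block $q\subset\Omega$ has *type $i$* if $\mu_i(u_n,q)\le\eta$ and $P(u_n,q)\le1$. Let $3q$ be the concentric cube of side $3\ell$. A block $q$ meeting $\Omega$ is *bad* unless $3q\subset\Omega$ and all blocks of $3q$ have one common type.

Let $\Sigma$ be the union of the closed cubes $3q$ over all bad $q$. Let $\Sigma^+$ be the union of the closed blocks that touch $\Sigma$. Let $G_i$ be the union of the blocks of type $i$ not contained in $\Sigma$. Define

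$$\chi_i=\min\{1,\operatorname{dist}(\cdot,G_i^c)/\ell\},\qquad\chi_0=1-\sum_{i=1}^m\chi_i,\qquad b=\frac{|\Sigma^+|}\ell,\qquad I=\int_\Omega\chi_0h_*(u_n).$$

The sets $G_i$ partition $\Omega\setminus\Sigma$ up to a null set. If a block of $G_i$ is not in $\Sigma^+$, all its neighbours are in $G_i$. Hence $\operatorname{Per}(G_i)\le Cb$. Also, $\chi_0$ is a weight equal to $1$ on $\Sigma$ and to $0$ on $\Omega\setminus\Sigma^+$.

At most $C\ell^{1-N}$ bad blocks have $3q\not\subset\Omega$. Any other bad block has either $P(u_n,3q)>1$ or $\min_i\mu_i(u_n,3q)\ge3^{-N}\eta$. By Lemma 2.3, in both cases $P(u_n,3q)\ge\eta^\beta/C$. The cubes $3q$ have bounded overlap, so

$$\eta b\le C\eta+C\eta^{1-\beta}I.\tag{4.1}$$

**Step 2: the bulk.** The function equal to $u_n^{\chi_i}$ on $G_i$ and to $w_i^{\mathbb T\setminus G_i}$ elsewhere belongs to $\mathcal K_i$. Minimality of $w_i$ and Lemma 3.2 give

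$$\int_{G_i}h(w_i)\le\int_{G_i}h(u_n^{\chi_i})+C\eta b.$$

The blocks in which $\chi_i$ varies have type $i$ and lie in $\Sigma^+$. By Lemma 2.4 and (3.1), the right side is therefore at most $\int\chi_ih(u_n)+C\eta b$. By (F),

$$\int\chi_ih(u_n)\ge e_{n,i}|G_i|/\varepsilon-C\eta b.$$

Sum over $i$ and use $|e_n||\Sigma|/\varepsilon\le\eta b$. This gives

$$\hat F_n(u_n)\ge\int_\Omega\chi_0h(u_n)+\sum_i\lambda_{n,i}|G_i|-C\eta b.\tag{4.2}$$

The cells meeting $\partial\Omega$ have total volume at most $Cs$. On them we use the pointwise bound $h\ge c_1h_*-C/\varepsilon$. On the other cells of $\Sigma^+\cap\Omega$ we use Lemma 2.2. Thus

$$\int_\Omega\chi_0h(u_n)\ge c_1I-C\eta(1+b).$$

With (4.1) and (4.2), this yields

$$\hat F_n(u_n)\ge\tfrac12c_1I-C\eta.\tag{4.3}$$

In particular $\hat F_n\ge-o(1)$. From now on assume $\sup_n\hat F_n(u_n)<\infty$, so that $I$ is bounded.

**Step 3: compactness.** Since $I$ is bounded, (4.1) gives $\eta b\to0$. On $\Omega$ put

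$$f_j=\chi_0\,\phi_j(u_n)+\sum_i\chi_i\,\phi_j(a_i).$$

Then $\nabla f_j=0$ outside $\Sigma^+$. By the definition of the types,

$$\|f_j-\phi_j(u_n)\|_{L^1}\le C\eta,\qquad\|\nabla f_j-\chi_0\nabla\phi_j(u_n)\|_{L^1}\le C\eta b.\tag{4.4}$$

So $f_j$ is bounded in $W^{1,1}(\Omega)$. Also $\int_\Omega\operatorname{dist}(u_n,Z)\le\eta|\Omega|+Cb\ell\to0$. By (K), along a subsequence $u_n\to u\in BV(\Omega;Z)$ in $L^1$. Along it, $\nabla f_j$ converges weakly-$*$ to $D\phi_j(u)$, and $|G_i|\to|\{u=a_i\}|$.

**Step 4: the surface term.** We have $\max_j|\phi_j(a_k)-\phi_j(a_l)|=d(a_k,a_l)$. So $S(u)$ is the total variation of the measure $(D\phi_j(u))_j$ for the norm $\max_j|\cdot|_{\bar A}$. By duality,

$$S(u)=\sup\Big\{\sum_j\int\xi_j\cdot D\phi_j(u):\ \xi_j\in C_c(\Omega;\mathbb R^N),\ \sum_j|\xi_j|_{\bar A^{-1}}\le1\Big\}.\tag{4.5}$$

Fix such fields $\xi_j$. Let $\Sigma'$ be any union of blocks of $\Sigma^+$ whose cells are regular. We claim that

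$$\sum_j\int_{\Sigma'}\xi_j\cdot\nabla f_j\le\int_{\Sigma'\cap\Omega}\chi_0h(u_n)+o(1).\tag{4.6}$$

By (4.4), we may replace $\nabla f_j$ by $\chi_0\nabla\phi_j(u_n)$. On each cell $D\subset\Sigma'\cap\Omega$, replace $\chi_0$ by $\chi_D=\inf_D\chi_0$, and $\xi_j$ by its value at the centre. The error is at most $C(s/\ell)b+o(1)I$, because $\chi_0$ varies only in blocks where $P\le1$. By (2.3), the resulting sum is at most

$$\sum_D\chi_D\int_Dh(u_n)+C\theta(Lb+I).$$

Finally, $h\ge-\Lambda/\varepsilon$. So restoring $\chi_0$, and adding the cells that meet $\partial\Omega$, costs at most $C(s/\varepsilon)(b+1)$. All these errors tend to zero, which proves (4.6).

Take $\Sigma'=\Sigma^+$ and combine (4.2), (4.5) and (4.6). We obtain

$$\liminf_n\hat F_n(u_n)\ge S(u)+\sum_i\lambda_i|\{u=a_i\}|.$$

### 4.2 Upper bound

Let $Z'=\{a_i:\lambda_i<\infty\}$ and $u\in BV(\Omega;Z')$. We use the density of polyhedral partitions [3, 4]: $u$ is the $L^1$-limit of $Z'$-valued polyhedral functions on $\mathbb R^N$ whose surface energies in $\overline\Omega$ tend to $S(u)$.

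We may therefore assume that $u$ is constant on the chambers of a finite family of hyperplanes. It suffices to prove the upper bound with $S(u)$ replaced by the energy $S(u;\overline\Omega)$ in $\overline\Omega$.

**Step 1: the interface.** Fix $\tau>0$. By the usual reparametrization [15], there are smooth curves $\gamma_{ij}:\mathbb R\to B$, equal to $a_i$ near $-\infty$ and to $a_j$ near $+\infty$, such that

$$\int_{\mathbb R}\big(\bar W(\gamma_{ij})+|\gamma_{ij}'|^2\big)\le d(a_i,a_j)+\tau.$$

Near a face with normal $\nu$ between phases $i$ and $j$, replace $u$ by $\gamma_{ij}(\varrho/(\varepsilon|\nu|_{\bar A}))$, where $\varrho$ is the signed distance to the hyperplane of the face. These prescriptions are compatible outside a $C\varepsilon$-neighbourhood of the pairwise intersections of the hyperplanes. Near these intersections, interpolate with $a_1$ by a smooth cut-off on scale $\varepsilon$. This affects a volume $O(\varepsilon^2)$ near $\Omega$.

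The resulting function $\bar u_n$ equals $u$ outside a $C\varepsilon$-neighbourhood of the hyperplanes. It satisfies $|\nabla\bar u_n|\le C/\varepsilon$ and $|\nabla^2\bar u_n|\le C/\varepsilon^2$. The integral of

$$\bar h(\bar u_n):=\varepsilon^{-1}\bar W(\bar u_n)+\varepsilon|\nabla\bar u_n|^2_{\bar A}$$

over the cells meeting $\Omega$ is at most $S(u;\overline\Omega)+C\tau+o(1)$, where this last $C$ does not depend on $\tau$.

Call a cell meeting $\Omega$ a *transition cell* if $\bar u_n$ is not identically equal to an element of $Z$ on it. These cells have total volume $O(\varepsilon)$. On a regular transition cell $D$, let $\varphi\in H^1_0(D;\mathbb R^M)$ solve, component by component, the minimum problem in (C3) for the gradient of $\bar u_n$ at the centre of $D$. The maximum principle gives $|\varphi|\le Cs/\varepsilon$.

Let $\Pi$ be the projection onto $B$. Set $\hat u_n=\Pi(\bar u_n+\varphi)$ on these cells and $\hat u_n=\bar u_n$ elsewhere. The oscillation of $\nabla\bar u_n$ on $D$ is $o(1)/\varepsilon$. So (C3) and (2.2) give

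$$\int_Dh(\hat u_n)\le\int_D\bar h(\bar u_n)+o(1)|D|/\varepsilon.\tag{4.7}$$

**Step 2: the bulk.** Now let $G_i$ be the union of the blocks in $\Omega\cap\{u=a_i\}$ at distance at least $\ell$ from the hyperplanes. Then $\operatorname{Per}(G_i)\le C$, and the other blocks meeting $\Omega$ have total volume $O(\ell)$. Define $u_n=w_i^{G_i}$ on $G_i$ and $u_n=\hat u_n$ elsewhere. Then $u_n\in H^1(\Omega;B)$, and $u_n\to u$ in $L^1$ by Lemma 3.1.

By Lemma 3.2 and (F), the energy in $G_i$ is at most $e_{n,i}|G_i|/\varepsilon+o(1)$. The transition cells are controlled by (4.7). By (C1), the remaining cells contribute $O(\theta\ell/\varepsilon)=o(1)$. Completing the cells cut by $\partial\Omega$ costs $O(s/\varepsilon)$. Since $|e_n|\ell/\varepsilon\to0$, we get

$$\hat F_n(u_n)\le S(u;\overline\Omega)+C\tau+\sum_i\lambda_{n,i}|G_i|+o(1).$$

A diagonal argument in $\tau$ completes the proof of Proposition 4.1. ∎

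### 4.3 Removing the constraint $|u|\le R$

We show that it suffices to prove Theorems 1, 3 and 4 for $B$-valued functions, together with the bound $\hat F_n\ge-o(1)$.

*Case (H3a).* The projection $\Pi$ increases neither $F_n$ nor the weighted length of curves. So the constraint does not change $d$ on $Z$. If $\hat F_n(u_n)\le C$, the lower bound on $\hat F_n(\Pi u_n)$ gives $\int_\Omega[W_n(x,u_n)-W_n(x,\Pi u_n)]\le C\varepsilon$. Hence

$$\frac1R\int_{\{|u_n|>R\}}|u_n|\le C\varepsilon+\Lambda|\{|u_n|>R\}|.$$

Along a subsequence, $\Pi u_n$ converges to a $Z$-valued function, so the right side tends to zero. Thus $u_n-\Pi u_n\to0$ in $L^1$, and all conclusions carry over.

*Case (H3b).* Here $W(\cdot,a_i)=0$ a.e. So the constants $a_i$ are pure phases, and (F) holds with $e_{n,i}=0$.

Take $T>R$ and a continuous cut-off $0\le\psi(z)\le1$, equal to $1$ for $|z|\le T$ and to $0$ for $|z|\ge2T$. Then $W^T=\psi W+(1-\psi)|z|/R$ satisfies $0\le W^T\le W$, and it satisfies (H3a) with radius $2T$. It inherits the other hypotheses on $W$.

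Both averaged potentials are at least $1$ for $|z|\ge R$. So for large $T$, almost minimizing curves between points of $Z$ stay in $\{|z|<T\}$, and $W^T$ and $W$ define the same $S$. Compactness and the lower bound follow from the previous case applied to $W^T$. The upper bound follows from the constrained result in the ball of radius $T$.

## 5. Periodic media

We first record a comparison inequality. Let $\mathfrak m,\mathfrak m'$ be two media on $\mathbb T$ whose cells are all regular. Let $h,h'$ be their densities and $w,w'\in\mathcal K_i$ pure phases for them. For a union of blocks $U$, let $\mathfrak m^U$ be the medium equal to $\mathfrak m'$ on $U$ and to $\mathfrak m$ elsewhere.

Test $\mathcal M_i(\mathfrak m^U)$ with $(w')^U$ on $U$ and $w^{\mathbb T\setminus U}$ elsewhere. Lemma 3.2 gives

$$\int_Uh(w)-\int_Uh'(w')\le\mathcal M_i(\mathfrak m)-\mathcal M_i(\mathfrak m^U)+o(1)\operatorname{Per}(U).\tag{5.1}$$

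### 5.1 Proof of Theorem 1

Let $\omega$ be the average over $Q$ of the modulus of continuity of $W(y,\cdot)$ on $B$. By dominated convergence, $\omega(0+)=0$. A cell of side $k\delta$, $k\in\mathbb N$, satisfies (C1) and (C2) with tolerance zero.

It also satisfies (C3), with a tolerance $\vartheta(k)\to0$. Indeed, the classical homogenization theorem says that $\int_Q|\nabla f|^2_{A(ky)}$ $\Gamma$-converges in $L^2$ to $\int_Q|\nabla f|^2_{\bar A}$, with convergence of the Dirichlet minima. This gives the second inequality in (C3). If the first failed for a fixed $\vartheta$ and arbitrarily large $k$, we could normalize $|\langle\nabla f_k\rangle_Q|_{\bar A}=1$, pass to a weak limit, and contradict Jensen's inequality.

Given a small $r=\delta/\varepsilon$, take $s=\lfloor r^{-1/2}\rfloor\delta$. Then $\theta=\theta(r)\to0$. Let $\ell$ be the least multiple of $s$ exceeding $\varepsilon\theta^{-1/3}$, and define

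$$e_i(r)=\inf_{\mathbb T}\frac{\varepsilon\mathcal M_i}{|\mathbb T|}=\inf_{\mathbb T}\ \min_{w\in\mathcal K_i}\big\langle W(x/\delta,w)+\varepsilon^2|\nabla w|^2_{A(x/\delta)}\big\rangle_{\mathbb T}.\tag{5.2}$$

By scaling, this depends only on $r$. Lemma 2.2 gives $|e_i(r)|\le C\theta$. Competitors extend periodically to larger tori, so the infima are approached, simultaneously for all $i$, on arbitrarily large tori.

For those $n$ with $\theta(r_n)\ge\varepsilon_n^2$, use this $\ell$, which is at most $2\varepsilon^{1/3}$. For the other $n$, use instead the least multiple of $s$ exceeding $\varepsilon^{1/3}$. Then (2.1) holds. In both cases we can choose an arbitrarily large torus with

$$\big|\varepsilon\mathcal M_i/|\mathbb T|-e_i(r_n)\big|\le C\varepsilon^2\quad\text{for all }i.$$

In the second case this holds because both terms are $O(\theta)$.

Let $w$ be a pure phase. Its translate by any $v\in\ell\mathbb Z^N$ is a pure phase for the same medium. Applying (5.1) in both directions, with $\mathfrak m'=\mathfrak m$, gives

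$$\Big|\int_Uh(w)-\int_{U+v}h(w)\Big|\le o(1)\operatorname{Per}(U).$$

The average of the second integral over all such translations of $\mathbb T$ is exactly $|U|\mathcal M_i/|\mathbb T|$. Since $|U|\le C\operatorname{Per}(U)$ for $U\subset\Omega$, condition (F) holds with $e_{n,i}=e_i(r_n)$. Proposition 4.1 and §4.3 finish the proof. ∎

### 5.2 Proof of Theorem 2

Write $g=g_i$. Since $a_i$ minimizes $\bar W$, we have $\int_Qg=0$. Testing (5.2) with $a_i+r^2\psi(x/\delta)$, for smooth periodic $\psi$, gives $\limsup_{r\to0}e_i(r)/r^2\le-\kappa_i$.

For the lower bound, let $w$ be a pure phase on any torus in (5.2). Put

$$\mathcal R(y,z)=W(y,z)-\bar W(z)-g(y)\cdot(z-a_i).$$

This has mean zero in $y$ for each $z$. Fix a small $\tau>0$. Choose $\rho>0$ such that $\mathcal R(y,\cdot)$ is $\tau$-Lipschitz on $\{|z-a_i|\le2\rho\}$. Partition $\mathbb T$ into period cubes $D$ of side $\delta$, and put $z_D=\langle w\rangle_D$. The Poincaré inequality reads

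$$\int_D|w-z_D|^2\le Cr^2\int_D\varepsilon^2|\nabla w|^2.\tag{5.3}$$

If $|z_D-a_i|\le\rho$, subtract $\mathcal R(x/\delta,z_D)$, whose integral vanishes. For small $r$ we obtain

$$\Big|\int_D\mathcal R(x/\delta,w)\Big|\le\int_D\big(\tau|w-z_D|+C\rho^{-2}|w-z_D|^2\big)\le C\tau\int_D\big(r^2+\varepsilon^2|\nabla w|^2\big).$$

Let $Y$ be the union of the other period cubes. The proof of (2.2) applies to period cubes as well. Together with (5.3) and $r\le\theta$, it gives

$$\Big|\int_Y\mathcal R(x/\delta,w)\Big|\le C\theta\Big(|Y|+\int_{\mathbb T}\varepsilon^2|\nabla w|^2\Big).$$

To bound $|Y|$, choose $\sigma>0$ such that $\phi_i(z)\ge2\sigma$ whenever $|z-a_i|\ge\rho/2$. By Lemma 3.1, $(\phi_i(w)-\sigma)_+$ vanishes on at least half of each block. The $L^1$ Poincaré inequality in each block then gives

$$|\{|w-a_i|\ge\rho/2\}|\le C_\rho\,\ell\int_{\mathbb T}h_*(w).$$

On the rest of $Y$ we have $|w-z_D|\ge\rho/2$, and (5.3) applies. Hence $|Y|\le C_\rho L\int_{\mathbb T}\varepsilon h_*(w)$. Since $L\theta\to0$, for small $r$ we conclude that

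$$\Big|\int_{\mathbb T}\mathcal R(x/\delta,w)\Big|\le C\tau\int_{\mathbb T}\big(r^2+\varepsilon h_*(w)\big).$$

Discarding the nonnegative term $(1-C\tau)\bar W(w)$, we get

$$\varepsilon\mathcal M_i\ge\int_{\mathbb T}\Big[g(x/\delta)\cdot(w-a_i)+(1-C\tau)\varepsilon^2|\nabla w|^2_{A(x/\delta)}\Big]-C\tau r^2|\mathbb T|.$$

The integral is convex in $w$ and invariant under translations by $\delta\mathbb Z^N$. Its minimum over $H^1(\mathbb T;\mathbb R^M)$ is therefore attained by a $\delta$-periodic function, and equals $-\kappa_ir^2|\mathbb T|/(1-C\tau)$. Let $r\to0$ and then $\tau\to0$. This proves the expansion. The remaining assertions follow from Theorem 1, since $r_n^2/\varepsilon_n=\delta_n^2/\varepsilon_n^3$. ∎

## 6. Random checkerboards

Let $\omega$ be the expected average over $Q$ of the modulus of continuity of $W(y,\cdot)$ on $B$. It is continuous, nondecreasing, and constant beyond $2R$.

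Fix a tolerance $\vartheta$. By monotonicity in $\rho$ and a finite net in $z$, conditions (C1) and (C2) follow from finitely many estimates on averages of bounded i.i.d. variables. By Hoeffding's inequality, a cell of side $k\delta$ violates them with probability at most

$$C_\vartheta\exp(-k^N/C_\vartheta).\tag{6.1}$$

The homogenization theorem quoted in §5.1 holds almost surely [9]. Hence (C3) holds with probability tending to one as $k\to\infty$.

### 6.1 Proof of Theorem 3

By §4.3 we may work with $B$-valued functions. The hypothesis gives $h(u)\ge\Lambda^{-1}h_*(u)\ge0$ and $h(a_i)=0$ almost everywhere.

**Defective blocks.** Call a block *defective* if it contains an irregular cell. Different blocks are defective independently. We can choose $s\in\delta\mathbb N$, $\ell\le\varepsilon^{1/2}$ and $\vartheta$ so that (2.1) holds and a block is defective with probability at most $\mathsf p$, where $0<\mathsf p=\mathsf p_n\to0$.

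To see this, first fix a large $L$. Then fix $\vartheta$ and $s/\varepsilon$, up to rounding, so small that $L\theta\le1/L$. As $n\to\infty$, a block contains a bounded number of cells, and $s/\delta\to\infty$. So the probability of a defect tends to zero. Now let $L\to\infty$ slowly, by a diagonal argument.

Put $\tau_n=|\log\mathsf p|^{-1/2}$. Then $\tau_n\to0$ and $\mathsf p^{\tau_n}\to0$. Fix a large ball containing $\overline\Omega$. Almost surely, for all large $n$:

**(P)** Every connected union of $k\ge|\log\ell|$ closed blocks that meets this ball contains at most $\tau_nk$ defective blocks.

Indeed, there are at most $C\ell^{-N}C^k$ such unions of $k$ blocks. So (P) fails with probability at most

$$C\ell^{-N}\sum_{k\ge|\log\ell|}(2C\mathsf p^{\tau_n})^k.$$

This is $O(\varepsilon^p)$ for every $p$, and the Borel–Cantelli lemma applies.

**Compactness and lower bound.** Suppose $F_n(u_n)\le C$. Then $\int_\Omega h_*(u_n)\le C$. Steps 1 and 3 of §4.1 use only Lemma 2.3 and a bound on $I$. So they remain valid, and we may also require $\eta\ge\tau_n$. They give compactness, the functions $f_j$, and $\eta b\to0$.

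Call a connected component of $\Sigma^+$ *small* if it has fewer than $|\log\ell|$ blocks, and *large* otherwise. Let $\Sigma'$ be the union of the nondefective blocks in large components. We claim that, for $\xi\in C_c(\Omega;\mathbb R^N)$,

$$\int_{\Omega\setminus\Sigma'}\xi\cdot\nabla f_j\to0.\tag{6.2}$$

Let $K$ be a small component meeting the support of $\xi$. Its diameter is at most $C\ell|\log\ell|\to0$, so $K\Subset\Omega$. The field $1_K\nabla f_j$ equals $\nabla f_j$ in a neighbourhood of $K$. It is therefore curl-free in $\mathbb R^N$, and it has compact support. Since $N\ge2$, its potential is constant outside a large ball. Hence $\int_K\nabla f_j=0$, and

$$\Big|\int_K\xi\cdot\nabla f_j\Big|\le\operatorname{osc}_K\xi\int_K|\nabla f_j|.$$

The sum of these terms tends to zero.

Next let $q$ be a defective block in a large component, meeting the support of $\xi$. Since $f_j$ is bounded, the divergence theorem gives $|\int_q\nabla f_j|\le C\ell^{N-1}$. Therefore

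$$\Big|\int_q\xi\cdot\nabla f_j\Big|\le C\ell^{N-1}+\operatorname{osc}_q\xi\int_q|\nabla f_j|.$$

By (P), the sum of these terms is at most $C\tau_nb+o(1)$, which tends to zero. This proves (6.2).

Now (4.5), (4.6), (6.2) and $h\ge0$ give $\liminf F_n(u_n)\ge S(u)$.

**Upper bound.** Use the function $\hat u_n$ from Step 1 of §4.2, which has correctors only in regular cells. Its energy vanishes outside the transition cells, and (4.7) controls the regular transition cells.

On irregular transition cells we have $h(\hat u_n)\le C/\varepsilon$. These cells lie within $C\varepsilon$ of finitely many hyperplanes, so those in any one block contribute at most $C\ell^{N-1}$.

For each hyperplane, consider the closed blocks meeting the part of its $\ell$-neighbourhood inside the fixed ball. They form a connected union of $O(\ell^{1-N})$ blocks. By (P), at most $C\tau_n\ell^{1-N}+|\log\ell|$ of them are defective. So the irregular cells contribute at most $C\tau_n+C\ell^{N-1}|\log\ell|\to0$. The upper bound follows as in §4.2. ∎

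### 6.2 Proof of Theorem 4

The hypothesis implies $r^N|\log\varepsilon|\to0$. Since $A$ is deterministic, it is periodic, and (C3) holds as in §5.1.

By (6.1), we can let $\vartheta\to0$ and $s/\varepsilon\to0$ so slowly, with $s\in\delta\mathbb N$ and $s\ge\varepsilon^2$, that a cell is irregular with probability $O(\varepsilon^p)$ for every $p$. Choose $\ell$ satisfying (2.1), and tori of bounded size containing a fixed neighbourhood of $\overline\Omega$. Almost surely, all cells are regular for large $n$. It remains to prove (F) with

$$e_{n,i}=\varepsilon\,\mathbb E\mathcal M_i/|\mathbb T|.$$

Note that the definition of $\mathcal M_i$ makes sense whether or not the cells are regular.

**Step 1: subgaussian increments.** Let $\mathfrak m$ be the medium on $\mathbb T$ and $\mathfrak m'$ an independent copy. For a union of blocks $U\subset\Omega$, let $\#U$ be its number of blocks, and let $\partial(U)=\ell^{1-N}\operatorname{Per}(U)$ be its number of boundary faces. Put

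$$X(U)=\ell^{1-N}\big(\mathcal M_i(\mathfrak m)-\mathcal M_i(\mathfrak m^U)\big).$$

Changing $W$ in one cube of side $\delta$ changes $\mathcal M_i$ by at most $2\Lambda\delta^N/\varepsilon$. Conditionally on both media outside $U\triangle V$, the variables $\mathcal M_i(\mathfrak m^U)$ and $\mathcal M_i(\mathfrak m^V)$ have the same law. Moreover,

$$\ell^{2-2N}(\ell/\delta)^N(\delta^N/\varepsilon)^2=L^{2-N}r^N\le r^N.$$

McDiarmid's bounded differences inequality therefore gives

$$\mathbb P\big(|X(U)-X(V)|>x\big)\le4\exp\Big(-\frac{x^2}{Cr^N\#(U\triangle V)}\Big).\tag{6.3}$$

**Step 2: a Gaussian bound.** Let $Y_q$ be independent standard Gaussians indexed by the blocks, and put $Y(U)=\sum_{q\subset U}Y_q$. Then

$$\mathbb E\max_{U\neq\emptyset}\frac{|Y(U)|}{\partial(U)}\le C|\log\varepsilon|^{N\gamma/2}.\tag{6.4}$$

For $N=2$ this is the lattice animal bound of Leighton–Shor and Talagrand, in the form proved by Ding and Wirth [10, §2.4]. They show that the expected maximum of this ratio over connected subsets of a lattice box of side $k$ is at most $C(\log k)^{3/4}$. General sets split into connected components, over which both $Y$ and $\partial$ are additive.

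For $N\ge3$, enclose $\Omega$ in a box with $2^J$ blocks per side, where $J\le C|\log\varepsilon|$. Regard $Y$ and $1_U$ as functions of the block. Let $E_k$ denote averaging over dyadic cubes with $2^k$ blocks per side. Then

$$Y(U)=\sum_{k<J}\big((E_k-E_{k+1})1_U,\ E_kY\big)+\big(1_U,\ E_JY\big).$$

The Poincaré inequality gives $\|(E_k-E_{k+1})1_U\|_1\le C2^k\partial(U)$. Also $\#U\le2^J\partial(U)$ and $\mathbb E\|E_kY\|_\infty\le C\sqrt J\,2^{-kN/2}$. Since $\sum_k2^{k(1-N/2)}<\infty$, (6.4) follows.

**Step 3: chaining.** We use Talagrand's comparison theorem, which combines generic chaining with the majorizing measure theorem [19, §§8.5–8.6]. Let $\mathcal T$ be a finite family containing $\emptyset$. Since $X(\emptyset)=0$ and $\mathbb E|Y(U)-Y(V)|^2=\#(U\triangle V)$, the theorem and (6.3) give

$$\max_{\mathcal T}|X|\le Cr^{N/2}\Big(\mathbb E\max_{\mathcal T}|Y|+x\max_{U\in\mathcal T}\sqrt{\#U}\Big)$$

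with probability at least $1-2e^{-x^2}$.

Apply this to the $O(|\log\varepsilon|)$ families $\{U:\partial(U)\le2^k\}$, with $x^2$ a large multiple of $|\log\varepsilon|$. On such a family $\#U\le C4^k$, by the isoperimetric inequality. Thus for every $p$, with probability $1-O(\varepsilon^p)$,

$$|X(U)|\le C_p\big(r|\log\varepsilon|^\gamma\big)^{N/2}\partial(U)=o(1)\,\partial(U)\quad\text{for all }U.\tag{6.5}$$

**Step 4: conclusion.** Each of the $O(\varepsilon^{-N})$ translates of $\mathfrak m'$ on $\mathbb T$ by a vector $v\in\ell\mathbb Z^N$ is again an independent copy of $\mathfrak m$. By a union bound and the Borel–Cantelli lemma, almost surely for large $n$, (6.5) holds for all these translates. It also holds with the roles of the two media exchanged. By (5.1),

$$\Big|\int_Uh(w)-\int_{U+v}h'(w')\Big|\le o(1)\operatorname{Per}(U)\quad\text{for all }U\text{ and }v.$$

Averaging over $v$ replaces the second integral by $|U|\mathcal M_i(\mathfrak m')/|\mathbb T|$. Finally, McDiarmid's inequality gives, almost surely for large $n$,

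$$|\mathcal M_i(\mathfrak m')-\mathbb E\mathcal M_i|\le C\delta^{N/2}\varepsilon^{-1}|\log\varepsilon|^{1/2}=o(1).$$

Since $|U|\le C\operatorname{Per}(U)$, this proves (F). Condition (F) involves only $\mathfrak m$, so by Fubini's theorem it holds for almost every realization of the original medium. Proposition 4.1 and §4.3 complete the proof. ∎
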